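\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Fin}{F_{\rm in}}
\newcommand{\mk}[2]{\langle #1,#2\rangle}
\newcommand{\osc}{\mathop{\rm osc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large On soliton asymptotics for a point charge\\[1mm]
in Bopp--Land\'e--Thomas--Podolsky electrodynamics}
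\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a point charge coupled to its own field in Bopp--Land\'e--Thomas--Podolsky electrodynamics,
a Lorentz invariant theory with indefinite energy. Its solitons are uniformly moving charges.
For smooth localized perturbations of any size, we prove that the charge does not run away and that the solution
splits into a soliton and a free wave. This holds if the bare mass exceeds an explicit threshold,
and for every positive bare mass if the motion is rectilinear.
We also find, up to an endpoint, all nonzero bare masses for which the solitons are asymptotically stable.
\end{abstract}

\section{Introduction}
In the electrodynamics of Bopp, Land\'e, Thomas and Podolsky (BLTP) \cite{B1940,LT1941,P1942},
a point charge $e$ with trajectory $q(t)\in\R^3$ generates the four-potential $A=A^{(0)}-A^{(\kappa)}$, where
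\begin{equation}\label{field}
(\Box+\mu^2)A^{(\mu)}=4\pi e\,(1,\dot q(t))\,\delta(x-q(t)),\qquad \pa_\alpha A^{(\mu)\alpha}=0,\qquad \mu=0,\kappa .
\end{equation}
Here $\kappa>0$ is a fixed inverse length, and the speed of light is one. The field
$F^{\alpha\beta}=\pa^\alpha A^\beta-\pa^\beta A^\alpha$ is bounded near the charge, so no infinite mass renormalization is needed.
A charge with constant velocity $v$, $|v|<1$, and the field that it carries form a soliton:
\begin{equation}\label{sol}
q(t)=q_0+vt,\qquad A^{(\mu)}=A^{(\mu)}_v(x-q(t)),\qquad
\hat A^{(\mu)}_v(k)=\frac{4\pi e\,(1,v)}{k^2+\mu^2-(k\cdot v)^2}.
\end{equation}

We start from a soliton and add to the Cauchy data of both potentials arbitrary $C_0^\infty$ functions compatible with the gauge condition.
Let $z(\tau)=(t,q(t))$ be the world line, parametrized by proper time and continued to $\tau<0$ as a straight line.
For $t\ge0$ the field is the retarded field of this world line plus the free wave $\Fin$ generated by the perturbation.
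With $u=dz/d\tau$ and $a=du/d\tau$, the motion obeys the Land\'e--Thomas equation \cite{LT1941,GPT2015,K2019,H2021}
\begin{equation}\label{LT}
ma=e\Fin(z)u-e^2\kappa^2\int_{-\infty}^{\tau}\frac{J_2(\kappa D)}{D^2}\,(R\wedge u')u\,d\tau',\qquad \tau\ge0 .
\end{equation}
Here $m\ne0$ is the bare mass, $J_n$ are the Bessel functions, $u'=u(\tau')$, and
\[
R=z(\tau)-z(\tau'),\qquad D=\sqrt{\mk RR},\qquad (y_1\wedge y_2)w=y_1\mk{y_2}w-y_2\mk{y_1}w .
\]
The brackets denote the Minkowski product with signature $(+,-,-,-)$.

The Lorentz--Dirac equation \cite{D1938} has runaway solutions, whose speed tends to that of light without any external force.
A basic question about BLTP theory is whether \eqref{LT} is free of this defect.
Energy conservation does not answer it, because the massive field $A^{(\kappa)}$ carries negative energy.

We prove that $\dot q(t)\to v_+$ with $|v_+|<1$, and that the field converges to a soliton plus a free wave, in three cases:
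\begin{itemize}
\item[i)] $|m|\ge\frac92e^2\kappa$, for perturbations of any size;
\item[ii)] $m>0$ and the motion is rectilinear, for perturbations of any size;
\item[iii)] $m>0$ or $m<-\frac12e^2\kappa$, for small perturbations.
\end{itemize}
For $-\frac12e^2\kappa<m<0$ we prove that the solitons are nonlinearly unstable.
We do not settle the case of large perturbations with non-rectilinear motion when $|m|$ is below the threshold,
nor the endpoint $m=-\frac12e^2\kappa$.

\smallskip
We now recall earlier work. Frenkel and Santos \cite{FS1999} studied the linear equation that describes small velocities.
They found no runaways when $1/\kappa$ exceeds half the classical radius of the particle, that is, when $m>0$.
So the linear stability threshold is known. Zayats \cite{Z2014} computed the self-force for uniformly accelerated motion.
Derivations of \eqref{LT} and its existence theory are the subject of \cite{GPT2015,K2019,H2021}, and
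Carley and Kiessling \cite{CK2024} studied rectilinear motion by expansion in $\kappa$.
To our knowledge, neither the absence of runaways nor the stability of uniform motion has been proved for the nonlinear equation \eqref{LT}.

Soliton asymptotics are known for the Abraham model, where the charge is rigid and extended, the energy is positive, and Lorentz invariance is lost.
They were obtained under the Wiener condition \cite{KS2000,IKM2004,IKS2011} and for weak coupling \cite{IKS2002,G2008}.
For negative bare mass in that model, see \cite{BD2001}.

Our approach comes from the recent paper of Kopylova \cite{K2026} on a rotating extended charge in two dimensions.
There the field is eliminated, and the linearized problem is reduced to a symbol $\cM(\lam)$,
whose invertibility on the imaginary axis is checked by the Plemelj formula.
The resulting $t^{-3/2}$ decay is transferred to the nonlinear equation by a majorant, as in \cite{BS2003},
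and then to the field by an accompanying soliton. We use all these steps.
Appendix B of \cite{K2026} also shows that the Doppler effect can replace the Wiener condition,
and our proof of relaxation in case ii) adapts this idea.

Two further ingredients allow us to treat large data. The first is the estimate
\[
\int|\text{self-force}|\,d\tau\le Ce^2\kappa\int|a|\,d\tau ,
\]
which holds for all timelike world lines with one constant. It leads to a contraction argument of the type of \cite{IKS2002},
with a threshold independent of the data.
The second is a positive energy for rectilinear motion. It comes from the usual decomposition in transverse momenta:
the negative modes cancel against positive ones.

Section \ref{nonlin} contains the statements and the nonlinear analysis.
It relies on one theorem about the linearized equation, which is proved in Section \ref{lin}.
Auxiliary facts are collected in the Appendix.

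\section{Asymptotic behavior of solutions to equation (\ref{LT})}\label{nonlin}
\subsection{Preliminary facts and formulation of the results}
We measure length in units of $1/\kappa$, mass in units of $e^2\kappa$, and potentials in units of $e\kappa$.
Then $e=\kappa=1$, and \eqref{LT} becomes
\begin{equation}\label{eq}
ma=f-S,\qquad f=\Fin(z)u,\qquad S(\tau)=\int_{-\infty}^{\tau}\frac{J_2(D)}{D^2}(R\wedge u')u\,d\tau' .
\end{equation}
For a four-vector $w$ orthogonal to a timelike vector, we write $|w|=\sqrt{-\mk ww}$.
This is a Euclidean norm on $u^\perp$, and $a,f,S\in u^\perp$. The quantity
\[
\ell(\tau',\tau)=\int_{\tau'}^{\tau}|a(\tau'')|\,d\tau''
\]
is the length of the path of $u$ on the unit hyperboloid. Hence
\begin{equation}\label{cosh}
\mk{u(\tau')}{u(\tau)}\le\cosh\ell(\tau',\tau),
\end{equation}
and a bound for $\ell(0,\tau)$ keeps the speed away from one. The next two facts are proved in Appendices A and B.

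\begin{pro}\label{local}
For $m\neq0$, equation \eqref{eq} has a unique maximal solution with $u\in C^1[0,\tau_*)$. If $u^0$ is bounded, then $\tau_*=\infty$.
\end{pro}

\begin{lemma}\label{incoming}
i) The number $N=\sup\int|\Fin(z)u|\,d\tau$ is finite. The supremum is taken over all timelike curves in the half-space $t\ge0$.\\
ii) If $u^0$ is bounded along the world line, then $|f(\tau)|\le C(1+\tau)^{-3/2}$.
\end{lemma}

Denote
\[
c_L=\int_L^\infty\frac{|J_1(s)|}{s}\,ds,\qquad L\ge0 .
\]
Then $c_L\to0$ as $L\to\infty$, and $1\le c_0<9/4$; see Appendix C.
We write $\cA^{(\mu)}=(A^{(\mu)},\dot A^{(\mu)})$ and $\cA_v^{(\mu)}=(A_v^{(\mu)},-v\cdot\nabla A_v^{(\mu)})$.
Let $W_\mu(t)$ be the group of the equation $(\Box+\mu^2)A=0$. It preserves the energy norm
\[
\|(A,\Pi)\|_\mu^2=\|\Pi\|_{L^2}^2+\|\nabla A\|_{L^2}^2+\mu^2\|A\|_{L^2}^2 .
\]

\begin{theorem}\label{main}
Let one of the following conditions hold:\\
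i) $|m|>2c_0$;\\
ii) $m>0$, and $q(t)$ stays on a straight line;\\
iii) $m>0$ or $m<-1/2$, and $N\le\ve(m)$, where $\ve(m)>0$ is sufficiently small.\\
Then the solution is global and $\ell(0,\infty)<\infty$. In cases i) and iii), $\ell(0,\infty)\le C(m)N$.
There is a velocity $v_+$ with $|v_+|<1$ such that
\begin{equation}\label{q-as}
\ddot q(t)=\cO(t^{-3/2}),\qquad \dot q(t)=v_++\cO(t^{-1/2}),\qquad t\to\infty .
\end{equation}
For $\mu=0,1$ there are states $\Psi_+^{(\mu)}$ with finite energy norm such that
\begin{equation}\label{A-as}
\big\|\cA^{(\mu)}(t)-\cA^{(\mu)}_{\dot q(t)}(\cdot-q(t))-W_\mu(t)\Psi^{(\mu)}_+\big\|_\mu=\cO(t^{-1/2}),\qquad t\to\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{unstable}
Let $-1/2<m<0$, and let the charge be initially at rest. There are $\eta_0>0$ and a free wave $F_1$ of the above class with the following property.
For all sufficiently small $\ve>0$, the solution with $\Fin=\ve F_1$ satisfies $\ell(0,\tau)>\eta_0$ for some $\tau$.
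\end{theorem}

\begin{remark}\rm
i) By uniqueness, the motion is rectilinear whenever the data are invariant under rotations about a line.\\
ii) The solitons $\cA_v^{(\mu)}$ have infinite energy norm, which is why $\dot q(t)$ appears in \eqref{A-as}.
The physical soliton field $F_v$, generated by $A_v^{(0)}-A_v^{(1)}$, belongs to $L^2$ and depends smoothly on $v$ in this norm, by \eqref{sol}.
Hence \eqref{q-as} and \eqref{A-as} give
\[
\|F(t)-F_{v_+}(\cdot-q(t))-F_+(t)\|_{L^2}=\cO(t^{-1/2}),
\]
where $F_+$ is the field of the free potentials in \eqref{A-as}.
\end{remark}

\subsection{A Lorentz invariant estimate for the self-force}
In this subsection $z$ is any timelike world line that is straight for $\tau\le0$ and has locally Lipschitz $u$.
For $\tau'<\tau$, put $s=\tau-\tau'$, $n=R/D$ and $a'=a(\tau')$. The product of two future unit vectors is at least one, so
\begin{equation}\label{dD}
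\pa_\tau D=\mk nu\ge1,\qquad -\pa_{\tau'}D=\mk n{u'}=:\cosh\delta\ge1,\qquad D\ge s .
\end{equation}
We take $\delta\ge0$. Since $R=\int_{\tau'}^\tau u\,d\tau''$, the bound \eqref{cosh} gives
$\mk R{u'}\le s\cosh\ell(\tau',\tau)\le D\cosh\ell(\tau',\tau)$. The same holds for $\mk Ru$. Therefore
\begin{equation}\label{delta}
\delta\le\ell(\tau',\tau),\qquad \pa_\tau D\le\cosh\ell(\tau',\tau).
\end{equation}

\begin{lemma}\label{rep}
Let $w=\mk n{u'}a'-\mk n{a'}u'$. Then
\begin{equation}\label{S-rep}
S(\tau)=-\int_{-\infty}^\tau\frac{J_1(D)}{D}\Big[\frac{(n\wedge w)u}{\mk n{u'}^2}+\frac{(R\wedge u')u}{\mk R{u'}^2}\Big]d\tau' .
\end{equation}
For $L\ge0$, the norm of the part of this integral over $\tau'<\tau-L$ is at most
\begin{equation}\label{SL}
S_L(\tau):=\int_{-\infty}^{\tau-L}\frac{|J_1(D)|}{D}\Big[|a'|+\frac{\ell(\tau',\tau)}{D}\Big]\pa_\tau D\,d\tau' .
\end{equation}
\end{lemma}
\begin{proof}
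Put $B=(R\wedge u')/\mk R{u'}$. Since $(J_1(D)/D)'=-J_2(D)/D$, we obtain from \eqref{dD} that
\[
S=\int_{-\infty}^\tau\pa_{\tau'}\Big(\frac{J_1(D)}{D}\Big)Bu\,d\tau' .
\]
We have $\pa_{\tau'}(R\wedge u')=R\wedge a'$ and $\pa_{\tau'}\mk R{u'}=\mk R{a'}-1$.
Hence $R\wedge u'$ is $\cO(s^2)$ as $s\to0$ and is constant for $\tau'\le0$. Also $\mk R{u'}\ge s$.
So $B$ vanishes at both ends, and integration by parts gives \eqref{S-rep}.

If $\mk pn=0$, then
\[
|(n\wedge p)u|^2=|p|^2\mk nu^2-\mk pu^2\le|p|^2(\pa_\tau D)^2 .
\]
We apply this twice. First, $\mk wn=0$ and $|w|^2=|a'|^2\cosh^2\delta-\mk n{a'}^2$.
Second, $R\wedge u'=D\,n\wedge p$ with $p=u'-n\cosh\delta$ and $|p|=\sinh\delta$.
Thus the bracket in \eqref{S-rep} has norm at most
\[
\Big[\frac{|a'|}{\cosh\delta}+\frac{\sinh\delta}{D\cosh^2\delta}\Big]\pa_\tau D\le\Big[|a'|+\frac{\delta}{D}\Big]\pa_\tau D .
\]
It remains to use \eqref{delta}.
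\end{proof}

The factor $\pa_\tau D$ can be arbitrarily large. However, it is exactly the Jacobian needed to integrate in $\tau$.

\begin{pro}\label{L1}
For all $L\ge0$ and $\tau_1>0$,
\begin{equation}\label{L1-est}
\int_0^{\tau_1}S_L(\tau)\,d\tau\le2c_L\,\ell(0,\tau_1).
\end{equation}
In particular, $\int_0^{\tau_1}|S|\,d\tau\le2c_0\,\ell(0,\tau_1)$.
\end{pro}
\begin{proof}
Let $b=|a|$ on $[0,\tau_1]$ and $b=0$ elsewhere. For $\tau\le\tau_1$, the inequality $D\ge s$ gives
$\ell(\tau',\tau)\le\int_0^Db(\tau'+r)\,dr$.
We fix $\tau'$ and replace the variable $\tau$ by $D$, which is increasing in $\tau$ and exceeds $L$. Then
\[
\int_0^{\tau_1}S_L\,d\tau\le\int_L^\infty\frac{|J_1(D)|}{D}\int_\R\Big[b(\tau')+\frac1D\int_0^Db(\tau'+r)\,dr\Big]d\tau'\,dD=2c_L\|b\|_{L^1}. \qedhere
\]
\end{proof}

\subsection{Linearization in the moving frame}
Let $\xi_1,\xi_2,\xi_3$ be an orthonormal basis of $u^\perp$, transported along the world line by the Fermi--Walker rule:
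\begin{equation}\label{FW}
\frac{du}{d\tau}=\sum_j\ba_j\xi_j,\qquad \frac{d\xi_j}{d\tau}=\ba_ju .
\end{equation}
We denote by $\ba,\bff,\bS\in\R^3$ the components of $a,f,S$ in this basis, and set them equal to zero for $\tau<0$.
For $1\le L\le\infty$, define the scalar kernel
\begin{equation}\label{KL}
K_L(r)=\frac{J_1(r)}{r}-r\int_r^L\frac{J_1(s)}{s^3}\,ds,\qquad 0<r<L,
\end{equation}
with $K_L(r)=0$ for other $r$. We write $K=K_\infty$. By the Fubini theorem and $\int_0^\infty J_1(s)s^{-1}ds=1$,
\begin{equation}\label{K-norm}
\|K_L\|_{L^1}\le\tfrac32c_0,\qquad \|K-K_L\|_{L^1}\le\tfrac32c_L,\qquad \int_0^\infty K(r)\,dr=\tfrac12 .
\end{equation}
Equation \eqref{eq} can be written as
\begin{equation}\label{frame}
m\ba+K_L*\ba=\bff+\bg_L,\qquad \bg_L:=K_L*\ba-\bS .
\end{equation}

\begin{lemma}\label{remainder}
Let $1\le L<\infty$ and $\ell(\tau-L,\tau)\le\eta\le1$. Then
\begin{equation}\label{g-est}
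|\bg_L(\tau)|\le C_L\,\eta\,\ell(\tau-L,\tau)+S_L(\tau),
\end{equation}
where $C_L$ depends only on $L$.
\end{lemma}
\begin{proof}
We use the Lorentz coordinates with basis $u(\tau),\xi_j(\tau)$, and identify $u(\tau)^\perp$ with $\R^3$. Let $0<s\le L$.
By \eqref{FW} and the Gronwall inequality, the frame at $\tau'$ differs from the frame at $\tau$ by $\cO(\eta)$. Hence
\[
u'=u+\cO(\eta),\quad n=u+\cO(\eta),\quad D=s(1+\cO(\eta)),\quad a'=\ba(\tau')+\cO(\eta|a'|).
\]
So the first term in the bracket of \eqref{S-rep} equals $-\ba(\tau-s)+\cO(\eta|a'|)$. For the second term we use
\[
R\wedge u'=-\int_{\tau'}^\tau\big(z(\tau)-z(\tau'')\big)\wedge a(\tau'')\,d\tau'' .
\]
It gives
\[
\frac{(R\wedge u')u}{\mk R{u'}^2}=\frac1{s^2}\int_0^sr\,\ba(\tau-r)\,dr+\frac{\cO(\eta)}{s^2}\int_0^sr\,|a(\tau-r)|\,dr .
\]
Moreover, $J_1(D)/D=J_1(s)/s+\cO(\eta L)$. We integrate over $0<s<L$.
The main terms give $(K_L*\ba)(\tau)$. The errors are at most $C_L\eta\,\ell(\tau-L,\tau)$, since $r\int_r^Ls^{-2}ds\le1$.
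The region $s>L$ is covered by Lemma \ref{rep}.
\end{proof}

The following theorem on the linear equation is proved in Section \ref{lin}.

\begin{theorem}\label{linear}
i) Let $m>0$ or $m<-1/2$. There are $L_0\ge1$ and $C_*$, depending only on $m$, with the following property.
For $L_0\le L<\infty$, the solution of $my+K_L*y=g$ on any interval $[0,\tau_1]$ is $y=g/m+Q_L*g$, where
\begin{equation}\label{Q}
|m|^{-1}+\|Q_L\|_{L^1(0,\infty)}\le C_*,\qquad e^{\nu r}Q_L\in L^1(0,\infty)\ \text{ for some }\nu=\nu(L)>0 .
\end{equation}
ii) Let $-1/2<m<0$. There are $C_*$ and $\lam_0>0$ such that, for every $y\in L^1(0,\infty)$, the function $g=my+K*y$ satisfies
\begin{equation}\label{unst}
\|y\|_{L^1}\le C_*\|g\|_{L^1},\qquad \int_0^\infty e^{-\lam_0\tau}g(\tau)\,d\tau=0 .
\end{equation}
\end{theorem}

We deduce that a small change of velocity on each interval of a fixed length forces a finite total change.

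\begin{pro}\label{criterion}
Let $m>0$ or $m<-1/2$. There are positive $L,\eta,C$, depending only on $m$, such that the following holds.
If a solution satisfies $\ell(\tau-L,\tau)\le\eta$ for $\tau_0\le\tau\le\tau_1$, where $\tau_0\ge0$, then
\[
\ell(0,\tau_1)\le C\big(N+\ell(0,\tau_0)\big).
\]
\end{pro}
\begin{proof}
By \eqref{K-norm} and Proposition \ref{L1}, $\int_0^{\tau_0}|\bg_L|\,d\tau\le4c_0\,\ell(0,\tau_0)$.
By \eqref{g-est} and \eqref{L1-est},
\[
\int_{\tau_0}^{\tau_1}|\bg_L|\,d\tau\le(C_LL\eta+2c_L)\,\ell(0,\tau_1).
\]
We choose $L\ge L_0$ and then $\eta\le1$ so that $C_*(C_LL\eta+2c_L)\le1/2$. Now \eqref{frame} and \eqref{Q} give
\[
\ell(0,\tau_1)\le C_*\big(N+4c_0\,\ell(0,\tau_0)\big)+\tfrac12\ell(0,\tau_1). \qedhere
\]
\end{proof}

\subsection{Rectilinear motion}
For real $T$ and $X$, define
\begin{equation}\label{G}
\cG(T,X)=\frac1\pi\int_\Omega\frac{\om^2-k^2}{\om}\cos(\om T-kX)\,d\om\,dk,
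\end{equation}
where $\Omega=\{(\om,k)\in\R^2:\ \om>0,\ 0<\om^2-k^2<1\}$. In the variables $k$ and $M=\sqrt{\om^2-k^2}$,
\begin{equation}\label{G-M}
\cG(T,X)=\frac1\pi\int_0^1M^3\int_\R\frac{\cos\om T\,\cos kX}{\om^2}\,dk\,dM,\qquad \om=\sqrt{k^2+M^2}.
\end{equation}
This shows that \eqref{G} converges absolutely. The kernel $\cG$ is positive definite, and it represents the self-force by the next lemma.

\begin{lemma}\label{kernel}
In the cone $|X|<T$, put $D=\sqrt{T^2-X^2}$, $j(T,X)=J_2(D)/D^2$, and $H(T,X)=X\int_T^\infty j(T_1,X)\,dT_1$. Then
\begin{equation}\label{H}
\pa_TH=-Xj,\qquad \pa_XH=Tj+\cG .
\end{equation}
\end{lemma}
\begin{proof}
The first identity is clear. Put $\cG_1=\pa_XH-Tj$. Then
\[
\pa_T\cG_1=-\pa_X(Xj)-\pa_T(Tj)=-(2+D\pa_D)\frac{J_2(D)}{D^2}=-\frac{J_2'(D)}{D}.
\]
In the cone, the fundamental solution of the 1D Klein--Gordon equation is
\[
\frac1{2\pi}\int_\R\frac{\sin\om T}{\om}\cos kX\,dk=\frac12J_0(MD).
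\]
Hence \eqref{G-M} gives
\[
\pa_T\cG=-\int_0^1M^3J_0(MD)\,dM=-\frac{J_1(D)}{D}+\frac{2J_2(D)}{D^2}=-\frac{J_2'(D)}{D}.
\]
For fixed $X$, both $\cG_1$ and $\cG$ tend to zero as $T\to\infty$. For $\cG_1$ this follows from the decay of Bessel functions,
and for $\cG$ from the Riemann--Lebesgue lemma. Thus $\cG_1=\cG$.
\end{proof}

\begin{pro}\label{relax}
Let $m>0$, and let $q(t)$ stay on a straight line. Then $u^0$ is bounded, the solution is global, and $|a(\tau)|\to0$ as $\tau\to\infty$.
\end{pro}
\begin{proof}
{\it Step i)} The world line lies in a timelike plane. In this plane we choose Lorentz coordinates $(t,q)$ such that $q(t)=0$ for $t\le0$
and $\tau=0$ corresponds to $t=0$. This does not affect the assertion.
Write $v=\dot q$, $\gamma=(1-v^2)^{-1/2}$, $v'=v(t')$, $T=t-t'$ and $X=q(t)-q(t')$.
A direct computation gives $S=\sigma\gamma(v,1)$, where
\begin{equation}\label{sigma}
\sigma(t)=\int_{-\infty}^tj(T,X)(X-Tv')\,dt' .
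\end{equation}
By \eqref{H}, $\frac{d}{dt'}H(T,X)=j(X-Tv')-\cG v'$. The function $H$ tends to zero as $t'\to t$ and as $t'\to-\infty$. Therefore
\[
\sigma(t)=\int_0^t\cG(T,X)\,v(t')\,dt' .
\]
Using \eqref{G} and the symmetry in $t,t'$, we find that the work done against the self-force is nonnegative:
\begin{equation}\label{energy}
\cE(t):=\int_0^t\sigma v\,dt'=\frac1{2\pi}\int_\Omega\frac{\om^2-k^2}{\om}\Big|\int_0^tv(t')e^{i(\om t'-kq(t'))}dt'\Big|^2d\om\,dk .
\end{equation}
The time component of \eqref{eq} gives $m\gamma(t)+\cE(t)\le m+\int_0^{\tau}\gamma|f|\,d\tau'$. By the Gronwall inequality,
\begin{equation}\label{apriori}
m\gamma(t)+\cE(t)\le me^{N/m}.
\end{equation}
Hence $|v|\le\bar v<1$, and the solution is global by Proposition \ref{local}. Now \eqref{sigma} implies
\begin{equation}\label{sigma-est}
|\sigma(t)|\le C\int_0^\infty(1+T)^{-3/2}\osc_{[t-T,t]}v\ dT,
\end{equation}
where osc denotes the oscillation. In particular, $\sigma$ is bounded. So $v$ is Lipschitz on $\R$, by \eqref{eq} and Lemma \ref{incoming} ii).

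{\it Step ii)} The bound \eqref{apriori} controls only the modes in $\Omega$, which is very thin at high frequencies.
We sweep $\Omega$ by the rays $k=c\om$, $|c|<1$. Such a ray lies in $\Omega$ for $0<\om<\om_c:=(1-c^2)^{-1/2}$.
Introduce the Doppler time $s=t-cq(t)$ and the function
\[
w_c(s)=\frac{v(t)}{1-cv(t)} .
\]
It is bounded and Lipschitz on $\R$, uniformly in $c$. Formula \eqref{energy} becomes
\[
\cE(t)=\frac1{2\pi}\int_{-1}^1(1-c^2)\int_0^{\om_c}\om^2\Big|\int_0^{t-cq(t)}w_c(s)e^{i\om s}ds\Big|^2d\om\,dc .
\]
Fix a real Schwartz function $\chi$ with $\int\chi=1$ and ${\rm supp}\,\hat\chi\subset(-1,1)$. Put $\chi_c(s)=\om_c\chi(\om_cs)$.
The Plancherel theorem, the Fatou lemma and \eqref{apriori} give
\[
\int_{-1}^1(1-c^2)\,\Big\|\frac{d}{ds}(\chi_c*w_c)\Big\|_{L^2(\R)}^2\,dc<\infty .
\]
So for almost every $c$, the derivative of $\chi_c*w_c$ is square integrable. It is also Lipschitz, and hence tends to zero as $s\to\infty$.
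On the other hand, $|w_c-\chi_c*w_c|\le C/\om_c$, with $C$ independent of $c$.
Since $|dv/dw_c|\le4$ and $0<ds/dt\le2$, we obtain for every $T>0$ and almost every $c$
\[
\limsup_{t\to\infty}\osc_{[t-T,t]}v\le C/\om_c .
\]
We let $c\to1$ and conclude that this upper limit is zero.
By \eqref{sigma-est} and dominated convergence, $|S|=|\sigma|\to0$. Also $|f|\to0$ by Lemma \ref{incoming} ii). Hence $|a|\to0$.
\end{proof}

\subsection{Decay of the acceleration}
\begin{pro}\label{decay}
Let $m>0$ or $m<-1/2$, and let a global solution satisfy $\Lambda:=\ell(0,\infty)<\infty$. Then $|a(\tau)|\le C(1+\tau)^{-3/2}$.
\end{pro}
\begin{proof}
By \eqref{delta}, $\pa_\tau D\le\cosh\Lambda$. Since $D\ge s$, definition \eqref{SL} gives, for $L\ge1$,
\begin{align*}
S_L(\tau)&\le C\cosh\Lambda\int_L^\infty\Big[\frac{|a(\tau-s)|}{s^{3/2}}+\frac{\ell(\tau-s,\tau)}{s^{5/2}}\Big]ds\\
&\le C_1\cosh\Lambda\int_0^\infty\frac{|a(\tau-r)|}{(L+r)^{3/2}}\,dr ,
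\end{align*}
with an absolute constant $C_1$. We choose $L\ge L_0$ and then $\eta\le1$ so that the function
\[
h(r)=C_L\eta\,{\bf 1}_{[0,L]}(r)+C_1\cosh\Lambda\,(L+r)^{-3/2},\qquad r\ge0,
\]
satisfies $C_*\|h\|_{L^1}\le1/4$. As $\Lambda<\infty$, there is $\tau_0$ such that $\ell(\tau-L,\tau)\le\eta$ for $\tau\ge\tau_0$.
Then Lemma \ref{remainder} gives $|\bg_L|\le h*|a|+C\,{\bf 1}_{[0,\tau_0]}$.
By \eqref{frame}, \eqref{Q} and Lemma \ref{incoming} ii),
\[
|a(\tau)|\le C(1+\tau)^{-3/2}+(h_1*|a|)(\tau),\qquad h_1=|m|^{-1}h+|Q_L|*h .
\]
Here $\|h_1\|_{L^1}\le1/4$ and $h_1(r)\le C(1+r)^{-3/2}$. Introduce the majorant
\[
\Theta(\tau_1)=\sup_{0\le\tau\le\tau_1}(1+\tau)^{3/2}|a(\tau)|<\infty .
\]
For $\tau\le\tau_1$, we split the convolution $\int_0^\tau h_1(r)|a(\tau-r)|\,dr$ at $r=\tau/2$.
The part $r>\tau/2$ is at most $C\Lambda(1+\tau)^{-3/2}$. The part $r<\tau/2$ is at most $\frac14\,2^{3/2}\,\Theta(\tau_1)(1+\tau)^{-3/2}$.
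Thus $\Theta(\tau_1)\le C+2^{-1/2}\Theta(\tau_1)$, and $\Theta$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
{\it Step i)} We show that the solution is global and $\ell(0,\infty)<\infty$.

In case i), equation \eqref{eq} and Proposition \ref{L1} give $|m|\,\ell(0,\tau)\le N+2c_0\,\ell(0,\tau)$. Hence
\[
\ell(0,\tau)\le\frac{N}{|m|-2c_0}
\]
on the whole interval of existence, and $\tau_*=\infty$ by \eqref{cosh} and Proposition \ref{local}.

In case ii), Proposition \ref{relax} shows that the solution is global and that the hypothesis of Proposition \ref{criterion} holds
for some $\tau_0$ and all $\tau_1\ge\tau_0$. So $\ell(0,\infty)<\infty$.

In case iii), we take $\ve(m)=\eta/(2C)$, with the constants of Proposition \ref{criterion}, and apply that proposition with $\tau_0=0$.
As long as $\ell(0,\tau)\le\eta$, we have $\ell(0,\tau)\le CN\le\eta/2$.
By continuity, this bound holds on the whole interval of existence, and again $\tau_*=\infty$.

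{\it Step ii)} In all three cases $m>0$ or $m<-1/2$, since $c_0\ge1$. So Proposition \ref{decay} applies.
By \eqref{cosh}, $|\dot q|\le\bar v<1$. Hence $t$ is comparable with $\tau$, and $|\ddot q|\le C|a|$. This proves \eqref{q-as}.

{\it Step iii)} It remains to prove \eqref{A-as}. Fix $\mu$, and put $\om=\sqrt{k^2+\mu^2}$ for $k\in\R^3$ and $v=\dot q(t)$.
To a real pair $(A,\Pi)$ we assign the function $\hat\Pi+i\om\hat A$.
Up to a constant factor, this map is an isometry from the energy space onto $L^2$, and it turns $W_\mu(t)$ into multiplication by $e^{i\om t}$.
By \eqref{sol}, the accompanying soliton $\cA^{(\mu)}_v(\cdot-q)$ corresponds to
$4\pi i\,(1,v)(\om+k\cdot v)^{-1}e^{-ik\cdot q}$.
Let $\zeta(k,t)$ correspond to $\cA^{(\mu)}(t)-\cA^{(\mu)}_{v}(\cdot-q)$. Then $\zeta(\cdot,0)\in L^2$, and \eqref{field} gives
\begin{equation}\label{zeta}
\pa_t\big(e^{-i\om t}\zeta\big)=-4\pi i\,e^{-i(\om t+k\cdot q(t))}\,b(k,t),\qquad b=\frac{d}{dt}\,\frac{(1,v)}{\om+k\cdot v}.
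\end{equation}
We claim that, for each interval $I\subset[0,\infty)$ of length at most one,
\begin{equation}\label{unit}
\Big\|\int_Ie^{-i(\om t+k\cdot q(t))}b(k,t)\,dt\Big\|_{L^2(\R^3)}\le C\sup_I|\ddot q| .
\end{equation}
For $|k|\le1$ this follows from $|b|\le C|\ddot q|/|k|$.
For $|k|\ge1$, write $k=r\theta$ with $|\theta|=1$, and fix $t_0\in I$. Since $0\le\om-r\le1/r$,
\[
e^{-i(\om-r)(t-t_0)}b=\frac{b_0(\theta,t)}{r}+\cO\Big(\frac{|\ddot q|}{r^2}\Big),\qquad b_0=\frac{d}{dt}\,\frac{(1,v)}{1+\theta\cdot v}.
\]
The error term satisfies \eqref{unit}, because $r^{-2}$ is square integrable over $|k|\ge1$.
For the main term we use the variable $t+\theta\cdot q(t)$ and the Plancherel theorem in $r$:
\[
\int_{|\theta|=1}\int_1^\infty\Big|\int_Ie^{-ir(t+\theta\cdot q(t))}b_0(\theta,t)\,dt\Big|^2dr\,d\theta\le C\int_I|\ddot q|^2dt .
\]
This proves \eqref{unit}. We sum it over unit intervals and use \eqref{q-as} and \eqref{zeta}.
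It follows that $e^{-i\om t}\zeta$ converges in $L^2$ with rate $t^{-1/2}$. The limit defines $\Psi^{(\mu)}_+$, and \eqref{A-as} follows. \qed

\subsection{Proof of Theorem \ref{unstable}}
Let $q(0)=0$, let $\xi_j(0)$ be the coordinate vectors, and let $\lam_0$ be as in Theorem \ref{linear} ii).
Take a divergence-free field $U\in C_0^\infty(\R^3)$ with $U(0)\neq0$.
Let $F_1$ be the free Maxwell wave whose initial electric field is $(\lam_0^2-\Delta)U$ and whose initial magnetic field is zero.
Its electric field $E_1$ satisfies
\begin{equation}\label{E1}
\int_0^\infty e^{-\lam_0t}E_1(t,0)\,dt=\lam_0U(0)\neq0 .
\end{equation}

Consider a global solution with $\Lambda=\ell(0,\infty)\le1$, and put $\bg=K*\ba-\bS$. By \eqref{L1-est}, \eqref{K-norm} and \eqref{g-est},
\[
\|\bg\|_{L^1}\le\vartheta(\Lambda)\Lambda,\qquad \vartheta(\Lambda):=\inf_{L\ge1}\,(C_LL\Lambda+4c_L).
\]
The function $\vartheta$ is nondecreasing and tends to zero as $\Lambda\to0$. We fix $\eta_0\in(0,1]$ with $C_*\vartheta(\eta_0)\le1/2$.

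Suppose that, for a sequence $\ve\to0$, the solutions with $\Fin=\ve F_1$ satisfy $\ell(0,\tau)\le\eta_0$ as long as they exist.
Then they are global, and $m\ba+K*\ba=\bff+\bg$.
The first relation in \eqref{unst} gives $\Lambda\le C\ve$, and therefore $\|\bg\|_{L^1}=o(\ve)$.
The second relation gives $\int_0^\infty e^{-\lam_0\tau}\bff\,d\tau=o(\ve)$.
But the world line and its frame converge locally uniformly to those of the charge at rest.
So $\bff(\tau)/\ve\to E_1(\tau,0)$, with a uniform bound. This contradicts \eqref{E1}. \qed

\section{The linearized equation}\label{lin}
We now prove Theorem \ref{linear}. The Fourier--Laplace transform turns the operator $m+K*$ into multiplication by
\[
\cM(\lam)=m+\tilde K(\lam),\qquad \tilde K(\lam)=\int_0^\infty e^{-\lam r}K(r)\,dr .
\]
Since $K\in L^1$, the symbol is continuous for ${\rm Re}\,\lam\ge0$ and tends to $m$ at infinity.

\subsection{Spectral representation}
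Integrating by parts in \eqref{KL}, we get $K(r)=r\int_r^\infty J_2(s)s^{-2}ds$.
So $K(0)=0$, and \eqref{H} at $X=0$ shows that $K'(r)=\cG(r,0)$. Hence \eqref{G} implies
\[
K(r)=\int_0^\infty\frac{\sin\om r}{\om}\,\rho(\om)\,d\om,\qquad
\rho(\om)=\frac1{\pi\om}\int_{\{k:\,(\om,k)\in\Omega\}}(\om^2-k^2)\,dk .
\]
The density $\rho$ is integrable, and it is strictly positive for $\om>0$. It is locally H\"older continuous, since
\[
\rho(\om)=\frac2{3\pi\om}\Big(2\om^3-(2\om^2+1)(\om^2-1)_+^{1/2}\Big).
\]
We obtain
\begin{equation}\label{M}
\cM(\lam)=m+\int_0^\infty\frac{\rho(\om)\,d\om}{\lam^2+\om^2},\qquad {\rm Re}\,\lam>0 .
\end{equation}

\subsection{Zeros of the symbol}
\begin{lemma}\label{zeros}
If $m>0$ or $m<-1/2$, then $\cM$ has no zeros in the half-plane ${\rm Re}\,\lam\ge0$.
If $-1/2<m<0$, it has exactly one zero $\lam_0$ there, and $\lam_0>0$.
\end{lemma}
\begin{proof}
For ${\rm Re}\,\lam>0$ and ${\rm Im}\,\lam\ne0$, formula \eqref{M} gives
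\[
{\rm Im}\,\cM(\lam)=-{\rm Im}(\lam^2)\int_0^\infty\frac{\rho(\om)\,d\om}{|\lam^2+\om^2|^2}\ne0 .
\]
On the imaginary axis, the Plemelj formula gives
\[
{\rm Im}\,\cM(i\om)=-\frac{\pi\rho(|\om|)}{2\om}\neq0,\qquad \om\in\R\setminus\{0\}.
\]
Finally, on $[0,\infty)$ the function $\cM$ decreases strictly from $m+1/2$ to $m$, by \eqref{M} and \eqref{K-norm}.
\end{proof}

\subsection{Proof of Theorem \ref{linear}}
We use the Paley--Wiener theorems \cite[Chapter 2, Section 4]{GLS1990}. Let $m\neq0$ and $k\in L^1(0,\infty)$.
If $m+\tilde k$ has no zeros for ${\rm Re}\,\lam\ge0$, then $m\delta+k$ is invertible in the convolution algebra $\mathbb C\delta+L^1(0,\infty)$.
If it has no zeros on the imaginary axis, then $m\delta+k$ is invertible in $\mathbb C\delta+L^1(\R)$.

i) By Lemma \ref{zeros}, $m\delta+K$ is invertible in the first algebra. By \eqref{K-norm} and the Neumann series,
$m\delta+K_L$ is invertible for large $L$, and the inverses $m^{-1}\delta+Q_L$ are uniformly bounded.
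In particular, $m+\tilde K_L$ has no zeros for ${\rm Re}\,\lam\ge0$.
As $K_L$ has compact support, this function is entire and tends to $m$ at infinity in the half-plane ${\rm Re}\,\lam\ge-1$.
So it has no zeros for ${\rm Re}\,\lam\ge-\nu$, with some $\nu>0$.
Applying the first Paley--Wiener theorem to $e^{\nu r}K_L$, we obtain $e^{\nu r}Q_L\in L^1$.

ii) By Lemma \ref{zeros}, $m\delta+K$ is invertible in the second algebra. This gives the inequality in \eqref{unst}.
The equality follows from $\tilde g(\lam_0)=\cM(\lam_0)\tilde y(\lam_0)=0$. \qed

\section{Appendix}
\subsection*{A. Proof of Proposition \ref{local}}
We write \eqref{eq} as $m\,du/d\tau=(\Fin(z)-P[z])u$, where
\[
P[z](\tau)=\int_{-\infty}^\tau\phi(\mk RR)\,R\wedge u'\,d\tau',\qquad \phi(D^2)=\frac{J_2(D)}{D^2}.
\]
The function $\phi$ is entire, with $|\phi(D^2)|\le C(1+D)^{-5/2}$ and $|\phi'(D^2)|\le C(1+D)^{-7/2}$ for $D\ge0$.
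If $u^0\le\Gamma$, then $R$ lies in the convex set where $D\ge s$ and $0<R^0\le\Gamma s$.
On this set the integrand and its first derivatives in $R$ and $u'$ are bounded by $C(\Gamma)(1+s)^{-3/2}$.
Consider world lines with $u^0\le\Gamma$ that coincide up to a time $\tau_0$.
On $[\tau_0,\tau_0+1]$, the operator $P[z]$ is therefore bounded, continuous in $\tau$, and Lipschitz with respect to $u$ in the uniform norm.

To such a world line we assign the solution $\tilde u$ of the linear equation
$m\,d\tilde u/d\tau=(\Fin(z)-P[z])\tilde u$ with $\tilde u(\tau_0)=u(\tau_0)$.
The operator on the right is antisymmetric, so $\tilde u$ is a future unit vector.
Suppose that $u^0\le\Gamma/2$ up to the time $\tau_0$. Then the map $u\mapsto\tilde u$ preserves the bound $u^0\le\Gamma$ and is a contraction on a short interval.
The length of this interval depends only on $m$, $\Gamma$ and the $C^1$ norm of $\Fin$, which is finite.
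This gives existence, uniqueness and the continuation criterion.

\subsection*{B. Proof of Lemma \ref{incoming}}
We have $\Fin=F^{(0)}-F^{(1)}$, where $F^{(0)}$ is a free Maxwell field and the components of $F^{(1)}$ solve the free Klein--Gordon equation.
All Cauchy data belong to $C_0^\infty$.
The standard decay estimate \cite[Section 7.2]{H1997} gives $\sup_x|F^{(1)}(t,x)|\le C(1+t)^{-3/2}$. Since $u^0d\tau=dt$,
\[
\int|F^{(1)}u|\,d\tau\le C\int_0^\infty(1+t)^{-3/2}dt<\infty .
\]
By the Radon inversion formula \cite{LP1967}, the Maxwell field is a superposition of transversal plane waves:
\[
F^{(0)}(z)=\int_{|\theta|=1}l_\theta\wedge p(\mk{l_\theta}z,\theta)\,d\theta,\qquad l_\theta=(1,\theta).
\]
Here $p(s,\theta)$ is a spatial vector orthogonal to $\theta$, smooth and compactly supported in $s$.
As $l_\theta$ is null and orthogonal to $p$, we have $|(l_\theta\wedge p)u|=|p|\mk{l_\theta}u$.
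Moreover, $\mk{l_\theta}u\,d\tau=d\mk{l_\theta}z$. Thus, along every timelike curve,
\[
\int|F^{(0)}u|\,d\tau\le\int_{|\theta|=1}\int_\R|p(s,\theta)|\,ds\,d\theta<\infty .
\]
This proves i). If $u^0$ is bounded, then $|\dot q|\le\bar v<1$, and $F^{(0)}$ vanishes on the world line for large $t$ by the strong Huygens principle.
So ii) follows from the decay of $F^{(1)}$.

\subsection*{C. The constant $c_0$}
Clearly $c_0\ge\int_0^\infty J_1(s)s^{-1}ds=1$. We use $|J_1(s)|\le s/2$ and the bound
$J_1(s)^2\le\frac2\pi(s^2-1)^{-1/2}$ for $s>1$ \cite[Section 13.74]{W1944}. They give
\[
c_0\le1+\Big(\frac2\pi\Big)^{1/2}\Big(\frac43\Big)^{1/4}\int_2^\infty s^{-3/2}ds<\frac94 .
\]
In the original units, condition i) of Theorem \ref{main} therefore holds whenever $|m|\ge\frac92e^2\kappa$.

\end{document}
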